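\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[THM]{Question}

\DeclareMathOperator{\out}{Out}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Duality for outer automorphism groups of free products]{Duality and connectivity at infinity for outer automorphism groups of free products of finite and cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the free product of $n$ nontrivial finite groups and a free group of rank $k$. We prove that $\out(F)$ is a virtual duality group if and only if $n\le 1$ or $k=0$, answering a question of Lyman. When $\out(F)$ is infinite we find its exact connectivity at infinity, which is $2k+n-5$ if $k\ge1$ and $n-4$ if $k=0$. We also compute its cohomology with group ring coefficients as a graded abelian group. The proof orders one-edge free splittings by a submodular weight and cuts along them one at a time.
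\end{abstract}
\maketitle

\paragraph{Duality groups.}
By a theorem of Bieri and Eckmann~\cite{BieriEckmann}, a group $G$ with a finite classifying space is a duality group exactly when $H^*(G;\Z G)$ is torsion free and concentrated in one degree. This cohomology is unchanged on passing to a subgroup of finite index, so the same test detects \emph{virtual} duality groups. Bestvina and Feighn~\cite{BF} proved that $\out(F_k)$ passes the test.

Throughout the paper we write
\[
F=A_1*\cdots*A_n*F_k,\qquad G=\out(F),
\]
where the $A_i$ are nontrivial finite groups. Lyman~\cite{LymanCAT0} discovered that $G$ fails the test when $(n,k)=(2,1)$, and posed the following problem in~\cite{Lyman}.

\begin{question}
For which $F$ is $\out(F)$ a virtual duality group?
\end{question}

We give a complete answer. Lyman's example turns out to be the smallest member of a two-parameter family.

\begin{THM}\label{duality}
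The group $\out(A_1*\cdots*A_n*F_k)$ is a virtual duality group if and only if $n\le1$ or $k=0$.
\end{THM}

The group $G$ is finite when $n,k\le1$ and when $(n,k)=(2,0)$, and Theorem~\ref{duality} is then trivial. In the remaining cases it is immediate from the following computation.

\begin{THM}\label{cohomology}
Suppose $G$ is infinite. Then $H^j(G;\Z G)$ is free abelian of countably infinite rank if
\[
j=2k+n-3\text{ and }k\ge1,\qquad\text{or}\qquad j=2k+n-2\text{ and }n\ge2.
\]
In all other cases it is zero.
\end{THM}

\paragraph{Connectivity at infinity.}
Let $G$ act properly and cocompactly on a contractible, locally finite complex $K$. One says that $G$ is \emph{$p$-connected at infinity} if every compact $C\subset K$ lies in a compact $C'$ such that spheres of dimension at most $p$ in $K-C'$ contract in $K-C$. The condition does not depend on $K$, and it forces $H^j(G;\Z G)=0$ for $j\le p+1$; see~\cite{Geoghegan}. For $p=0$ it says that $G$ has one end.

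\begin{THM}\label{connectivity}
Suppose $G$ is infinite. If $k\ge1$, then $G$ is $(2k+n-5)$-connected at infinity. If $k=0$, then $G$ is $(n-4)$-connected at infinity. In every case the bound is sharp.
\end{THM}

\begin{COR}
An infinite $G$ is simply connected at infinity if and only if $2k+n\ge6$ or $(n,k)=(5,0)$.
\end{COR}

\paragraph{Earlier work.}
The closest earlier work is~\cite{Lyman}. Building on Vogtmann~\cite{Vogtmann}, it determines the number of ends of $G$ and proves that $G$ is semistable at each end, so that $H^2(G;\Z G)$ is free abelian. It deduces virtual duality for $(n,k)=(4,0)$ and $(1,2)$; in the first case one-endedness is due to Das~\cite{Das}. Theorem~\ref{connectivity} extends the one-endedness theorem to all dimensions. It also strengthens semistability to simple connectivity at infinity for every one-ended $G$ other than those with $(n,k)=(4,0)$, $(1,2)$, $(3,1)$. Theorem~\ref{cohomology} extends the freeness of $H^2$ to all degrees. For universal Coxeter groups, Theorem~\ref{connectivity} answers~\cite[Questions 12 and 13]{LymanThesis}.

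For $n=0$, connectivity at infinity and virtual duality are the theorem of~\cite{BF}, of which Bux, Smillie and Vogtmann~\cite{BSV} gave a second proof. Our argument covers that case without using it. It also shows that the dualizing module of $\out(F_k)$ is free abelian. Wade and Wasserman~\cite{WW} asked about this, and suggested that it might be extracted from the earlier proofs. An analogue of the case $k=0$ is the duality theorem of Brady, McCammond, Meier and Miller~\cite{BMMM} for pure symmetric automorphisms of free groups.

\paragraph{The method.}
The papers~\cite{CV,KV,Lyman} put a height function on reduced graphs of groups. We weigh individual edges instead, and take as a neighborhood of infinity the graphs containing a heavy edge. The graphs containing one given edge form a smaller complex of the same kind, or a product of two, and this allows an induction.

Several ingredients are borrowed. Submodularity is the basic property of the star graph norm of~\cite{CV,KV}. Adding edges in order of the size of one side, so that links split into two smaller problems, is an idea from~\cite{BSV}. One term of our weight is essentially the intersection number of~\cite{ScottSwarup,Guirardel}. The base of the induction uses the standard uncrossing argument for minimum cuts, and is akin to Schulz's theorem~\cite{Schulz} on complements of convex sets in spherical buildings.

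\section{The Complex \texorpdfstring{$K$}{K}}

From now on $G$ is infinite, and we set $m=2k+n-3$. Then $F$ has a free factor $F'$ with invariants $(0,2)$, $(2,1)$ or $(3,0)$. The group $\out(F')$ is a subquotient of $G$ and has infinitely many ends~\cite[Theorem 2]{Lyman}, so $G$ is not virtually abelian.

\paragraph{Free splittings.}
A \emph{free splitting} is a minimal action of $F$ on a simplicial tree, without inversions, with trivial edge stabilizers, and with no valence-two vertex having trivial stabilizer. We take these up to equivariant isomorphism and allow the action on a point. Let $\cS$ be the set of free splittings whose quotient graph has one edge. Each edge of the quotient graph of a free splitting gives an element of $\cS$, by collapsing the other edges. Distinct edges give distinct elements, and these elements determine the splitting~\cite[Appendix A]{GLJSJ}. We therefore treat free splittings as finite subsets of $\cS$, with collapse corresponding to passage to a subset.

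A free splitting is \emph{complete} if its vertex groups are finite. Let $K$ be the poset of complete splittings; we do not distinguish a poset from its realization. This is the spine of the Outer Space of $F$. It is contractible~\cite[Corollary 4.4]{GL} and locally finite, and $G$ acts on it properly and cocompactly. The group $G$ is virtually torsion free~\cite{GL}, and $H^*(G;\Z G)=H^*_c(K)$. A complete splitting has between $k+n-1$ and $3k+2n-3$ edges, so $\dim K\le m+1$.

\paragraph{Pieces.}
A \emph{piece} $M$ is a free splitting $\sigma$ together with a vertex $v$ of its quotient graph. The group at $v$ is a free product of $b$ nontrivial finite groups and a free group of rank $g$. We call $g$ the \emph{genus}, and the $b$ conjugacy classes of finite factors the \emph{cone points}. The $d$ half-edges at $v$ are the \emph{legs}. Say $M$ is \emph{plain} if $g=b=0$. Set
\[
m(M)=2g+b+d-3,\qquad c(M)=3g+2b+d.
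\]

A \emph{splitting of $M$} is a possibly empty set $\Gamma\subset\cS-\sigma$ such that $\sigma\cup\Gamma$ is a free splitting in which all edges of $\Gamma$ collapse to $v$. We picture $\Gamma$ as a connected graph of groups with each leg and each cone point located at a vertex. Let $\cS(M)$ be the set of one-edge splittings of $M$. Let $K_M$ be the poset of \emph{complete} splittings of $M$, those in which all vertex groups over $v$ are finite. It is locally finite. The piece $M_0$ with $\sigma=\varnothing$ has $K_{M_0}=K$ and $m(M_0)=m$.

For $\beta\in\cS(M)$ let $K_\beta=\{\Gamma\in K_M:\beta\in\Gamma\}$. If $\beta$ is \emph{nonseparating}, that is, a loop, then its vertex is a piece $M_\beta$ with two new legs $\beta^\pm$, and
\[
K_\beta\cong K_{M_\beta},\qquad m(M_\beta)=m(M).
\]
If $\beta$ is \emph{separating}, its two vertices are pieces $M_1$ and $M_2$, the \emph{sides} of $\beta$. Each has one new leg, which we also call $\beta$, and
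\[
K_\beta\cong K_{M_1}\times K_{M_2},\qquad m(M_1)+m(M_2)=m(M)-1.
\]
Every piece with a leg has $c\ge3$. Hence $M_\beta$, $M_1$ and $M_2$ all have smaller $c$ than $M$.

\paragraph{The weight $\|\cdot\|$.}
Take the tree of some complete splitting and erase its valence-two vertices. The result is a locally finite tree $T_0$, with all valences at least three, on which $F$ acts properly and cocompactly. Let $\partial$ be its space of ends, and for an oriented edge $e$ let $\partial e$ be the set of ends beyond $e$. A \emph{cut} is a nonempty, proper, clopen subset $X\subset\partial$. Let $\chi_e(X)$ be $1$ if $\partial e$ meets both $X$ and $X^c$, and $0$ otherwise.

Let $\mu$ be the measure on ordered pairs of distinct ends defined as follows. The lines running through a given oriented segment, with interior vertices $v_1,\dots,v_j$, have total mass $\prod(\operatorname{valence}(v_i)-1)^{-1}$. This measure is invariant under $F$ and under the flip, finite on compact sets, and positive on nonempty open sets. Define
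\[
\|X\|=\sum_{\{e,\bar e\}}\bigl(\chi_e(X)+\chi_{\bar e}(X)-1\bigr)+\mu(X\times X^c).
\]

\begin{lem}\label{weight}
The weight $\|X\|$ is well defined and invariant under $F$ and under complementation. Only finitely many $F$-orbits of cuts have weight below a given bound. If $X\cap Y\ne\varnothing$ and $X\cup Y\ne\partial$, then
\[
\|X\cap Y\|+\|X\cup Y\|\le\|X\|+\|Y\|,
\]
and the inequality is strict unless $X\subset Y$ or $Y\subset X$.
\end{lem}

\begin{proof}
Let $T_X$ be a minimal finite subtree such that $X$ is a union of sets $\partial e$ with $e$ leaving $T_X$. An edge outside $T_X$ contributes $0$ to the sum, except that it contributes $-1$ if $\partial e$ is $X$ or $X^c$. At most one edge is exceptional. By minimality, $\chi_e(X)=1$ for each edge $e$ of $T_X$ pointing to a leaf, and hence for every oriented edge of $T_X$. So the sum is finite, and $T_X$ has at most $\|X\|+1$ edges. This gives the finiteness claim. Invariance is clear.

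Each $\chi_e$ satisfies the weak form of the displayed inequality. For the $\mu$ term, the right side exceeds the left by $2\mu\bigl((X-Y)\times(Y-X)\bigr)$.
\end{proof}

Let $e$ be an oriented edge in the tree $T$ of a free splitting, and choose an equivariant map $T_0\to T$ sending edges to finite paths. Only finitely many of these paths meet the interior of $e$, so each ray in $T_0$ is eventually mapped to one side of $e$. The ends that go to the forward side form a cut, the \emph{shadow} of $e$. It does not depend on the map and is unchanged when other edges are collapsed. At a vertex with finite stabilizer, the shadows of the outgoing edges partition $\partial$.

For $\beta\in\cS$, let $\|\beta\|$ be the weight of the shadow $X$ of any edge of its tree. The translation length in that tree of an infinite-order $h\in F$ is the number of cosets $\langle h\rangle f$ for which $fX$ separates the two fixed ends of $h$. Length functions determine minimal irreducible actions~\cite[Theorem 3.7]{CM}, so the orbit of $X$ determines $\beta$. Thus only finitely many $\beta$ have weight below a given bound.

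Fix a total order $\prec$ on $\cS$ such that $\|\beta\|<\|\gamma\|$ implies $\beta\prec\gamma$. Every element has finitely many predecessors. We compare a leg with elements of $\cS$ by way of the edge it belongs to.

\paragraph{Depth.}
Say that a bounded cochain complex of free abelian groups has \emph{depth at least $p$} if its cohomology vanishes below degree $p$ and is free abelian in degree $p$.

\begin{lem}\label{algebra}
\leavevmode
\begin{enumerate}
\item If $C_1$ and $C_2$ have depth at least $p_1$ and $p_2$, then $C_1\otimes C_2$ has depth at least $p_1+p_2$.
\item Let $0\to C'\to C\to C''\to0$ be exact, and let $C''$ have depth at least $q$. If $C$ has depth at least $q+1$, so does $C'$. If $C'$ has depth at least $q$, so does $C$.
\item If $C$ is the union of subcomplexes $0=C_0\subset C_1\subset\cdots$ whose successive quotients have depth at least $q$, then $C$ has depth at least $q$.
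\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the K\"unneth formula; the relevant Tor terms vanish by freeness. Part (2) follows from the long exact sequence, since subgroups and extensions of free abelian groups are free abelian. In (3), each map $H^q(C_i)\to H^q(C_{i+1})$ is injective with free cokernel.
\end{proof}

A locally finite simplicial pair has \emph{depth at least $p$} if it is $(p-1)$-connected and its finitely supported relative cochains have depth at least $p$. Every pair has depth at least $0$. For $\cH\subset\cS(M)$ put
\[
Z_\cH=\{\Gamma\in K_M:\Gamma\cap\cH\ne\varnothing\}.
\]
A chain lies in $Z_\cH$ exactly when its least element meets $\cH$. By the depth of $\cH$ we mean that of $(K_M,Z_\cH)$.

We say that $\cH'\supset\cH$ is obtained from $\cH$ by a \emph{step} if no splitting of $M$ contains two members of $\cH'-\cH$. Then $Z_{\cH'}$ is the union of $Z_\cH$ and the pairwise disjoint complexes $K_\beta$ for $\beta\in\cH'-\cH$. The \emph{link} of $\beta$ is the pair $(K_\beta,K_\beta\cap Z_\cH)$. For nonseparating $\beta$ it is the pair belonging to $\cH\cap\cS(M_\beta)$. For separating $\beta$ it is the product of the pairs belonging to $\cH_i=\cH\cap\cS(M_i)$, and we denote it by $\cH_1\times\cH_2$.

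\begin{lem}\label{steps}
If $\cH_1$ and $\cH_2$ have depth at least $p_1$ and $p_2$, then $\cH_1\times\cH_2$ has depth at least $p_1+p_2$. Suppose $\cH'$ is obtained from $\cH$ by finitely many steps, all of whose links have depth at least $q$.
\begin{enumerate}
\item If $\cH$ has depth at least $q+1$, so does $\cH'$.
\item If $\cH'$ has depth at least $q$, so does $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
The statements about cochains follow from Lemma~\ref{algebra}. A pair is $(p-1)$-connected exactly when it is equivalent to one whose relative cells have dimension at least $p$. This proves the product statement, and shows that $(Z_{\cH'},Z_\cH)$ is $(q-1)$-connected.

For (1), take a disc of dimension at most $q$ with boundary in $Z_{\cH'}$. Push its boundary into $Z_\cH$ within $Z_{\cH'}$, and then push the disc into $Z_\cH$. For (2), push a disc of dimension less than $q$ first into $Z_{\cH'}$ and then into $Z_\cH$.
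\end{proof}

\section{Connectivity at Infinity}

Fix a \emph{threshold} $\tau\in\cS$. Call $\beta\in\cS$ \emph{heavy} if $\beta\succ\tau$ and \emph{light} otherwise. A \emph{terminal} of a piece $M$ is either a cone point or a leg that is $\succeq\tau$. For a set $\Theta$ of terminals, define
\[
\cH_\tau(M,\Theta)=\left\{\text{heavy }\beta\in\cS(M):
\begin{array}{l}\beta\text{ is nonseparating, or}\\ \beta\text{ separates two members of }\Theta\end{array}\right\}.
\]
We omit $\tau$ when it is understood and omit $\Theta$ when it is empty. If $|\Theta|=1$, then $\cH(M,\Theta)=\cH(M)$.

\begin{prop}\label{main}
Suppose that $g\ge1$ or $|\Theta|\ge2$. Then $\cH(M,\Theta)$ has depth at least $m(M)$. If moreover $g=0$ and $\Theta$ contains a cone point, it has depth at least $m(M)+1$.
\end{prop}

We first deduce the positive part of Theorem~\ref{connectivity}. Sharpness will follow from Theorem~\ref{cohomology}.

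\begin{thm}\label{exhaustion}
The complex $K$ has a decreasing sequence of subcomplexes with empty intersection, each containing all but finitely many simplices, which are $(m-2)$-connected, and $(m-1)$-connected if $k=0$. In particular $G$ has this connectivity at infinity.
\end{thm}

\begin{proof}
Let $\Theta$ be the set of all cone points of $M_0$, and let $Z_\tau=Z_{\cH_\tau(M_0,\Theta)}$. These subcomplexes decrease with $\tau$ and have empty intersection. Since $K$ is contractible, Proposition~\ref{main} gives the stated connectivity.

Suppose $\Gamma\notin Z_\tau$. Collapse each separating edge of $\Gamma$ that has no cone point on one of its sides. The result is still complete, and all of its edges are light. There are finitely many such splittings, each with finitely many refinements. So $Z_\tau$ omits only finitely many vertices of the locally finite complex $K$.
\end{proof}

The rest of this section proves Proposition~\ref{main}. We describe three sequences of steps, then treat pieces with finite vertex group, and finally run the induction. If $\beta$ separates terminals $x$ and $y$, we write $M_x$ and $M_y$ for the sides containing them.

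\paragraph{Adding light edges.}

\begin{lem}\label{light}
Let $\mathcal C$ be either
\begin{enumerate}
\item[(a)] the set of nonseparating elements of $\cS(M)$, where $g\ge1$, or
\item[(b)] the set of elements separating two cone points $x$ and $y$, where $g=0$.
\end{enumerate}
Then $Z_{\mathcal C}=K_M$. In the step that adds $\beta\in\mathcal C$ to $\{\gamma\in\mathcal C:\gamma\succ\beta\}$, the link is
\[
\text{\rm(a)}\quad\cH_\beta(M_\beta,\{\beta^+,\beta^-\}),\qquad\quad
\text{\rm(b)}\quad\cH_\beta(M_x,\{x,\beta\})\times\cH_\beta(M_y,\{\beta,y\}).
\]
Finitely many such steps lead from $\cH_\tau(M)$, respectively $\cH_\tau(M,\{x,y\})$, to $\mathcal C$.
\end{lem}

\begin{proof}
A complete splitting of $M$ has first Betti number $g$ and has distinct cone points at distinct vertices, so it meets $\mathcal C$. An element of $\cS(M_\beta)$ is nonseparating in $M$ exactly when it is nonseparating in $M_\beta$ or separates $\beta^+$ from $\beta^-$. This identifies the link in (a), and (b) is immediate. Finally, there are only finitely many light edges, and we add them in decreasing order.
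\end{proof}

Note that the threshold in these links is $\beta$, so the new legs are terminals.

\paragraph{Adding a terminal.}
In any splitting of $M$, the separating edges that separate one given terminal from another are linearly ordered. Along this order, $c$ of one side strictly increases. So any family of such edges can be added in finitely many steps, in increasing order of $c$ of a chosen side. When $\beta$ is added, the members of the family lying in its chosen side are already present, and those lying in its other side are not.

\begin{lem}\label{terminal}
Let $\Theta\ne\varnothing$ and let $\theta\notin\Theta$ be a terminal. Then $\cH(M,\Theta\cup\{\theta\})$ is obtained from $\cH(M,\Theta)$ by finitely many steps with links
\[
\cH(M_1,\{\theta,\beta\})\times\cH(M_2,\Theta),
\]
where $\beta$ is heavy and separating, $M_1$ contains $\theta$, and $M_2$ contains $\Theta$.
\end{lem}

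\begin{proof}
The new edges are the heavy ones separating $\theta$ from all of $\Theta$. Add them in increasing order of $c(M_1)$. In $M_1$, the edges present when $\beta$ is added are the heavy nonseparating ones and the new ones, which are the heavy edges separating $\theta$ from $\beta$. In $M_2$, only members of $\cH(M,\Theta)$ are present.
\end{proof}

When $|\Theta|=1$ the second factor may have too little depth, so we need a variant. In it, \emph{small} means either ``of genus zero'' or ``plain''. We use the first meaning in this section and the second in the next. For terminals $x\ne y$, let $\cH'(M;x,y)$ consist of $\cH(M)$ together with the heavy $\beta$ that separate $x$ from $y$ and have $M_y$ small.

\begin{lem}\label{twostage}
\leavevmode
\begin{enumerate}
\item The set $\cH'(M;x,y)$ is obtained from $\cH(M)$ by finitely many steps with links $\cH(M_x)\times\cH(M_y,\{\beta,y\})$, where $M_y$ is small.
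\item The set $\cH(M,\{x,y\})$ is obtained from $\cH'(M;x,y)$ by finitely many steps with links $\cH(M_x,\{x,\beta\})\times\cH'(M_y;\beta,y)$, where $M_y$ is not small.
\end{enumerate}
\end{lem}

\begin{proof}
The sides of a separating edge in a small piece are small. In (1), add the new edges in increasing order of $c(M_y)$. When $\beta$ is added, every heavy edge of $M_y$ separating $\beta$ from $y$ is present, and no separating edge of $M_x$ is.

In (2), add the new edges in increasing order of $c(M_x)$. A heavy edge of $M_x$ separating $x$ from $\beta$ has a $y$-side that is not small, so it is new and has already been added. A heavy edge of $M_y$ separating $\beta$ from $y$ is present exactly when its $y$-side is small.
\end{proof}

\paragraph{Finite vertex groups.}
The next lemma is the only place where submodularity is used.

\begin{lem}\label{base}
Let $M$ have $g=0$ and $b\le1$, and let $y\succeq\tau$ be a leg.
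\begin{enumerate}
\item[(a)] If $b=0$ and $x\succeq\tau$ is another leg, then $\cH(M,\{x,y\})$ has depth at least $m(M)$.
\item[(b)] Suppose $b=1$, and let $R$ be a set of $r$ legs other than $y$. Consider the heavy $\beta\in\cS(M)$ whose $y$-side is plain and has all its legs, other than $y$ and $\beta$, in $R$. The set of these has depth at least $r$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), let $R$ be the set of legs other than $x$ and $y$, so that $r=|R|=m(M)+1$. Let $D$ be the set of oriented edges leaving a lift of the vertex of $M$. The finite vertex group $A$ acts freely on $D$, and the orbits are the legs. Fix a lift of $y$, still called $y$, and let $\tilde R\subset D$ be the preimage of $R$.

Call $S\subset\tilde R$ \emph{admissible} if it is nonempty and, in case (a), is a proper subset or, in case (b), contains at most one element of each orbit. Pulling $\{y\}\cup S$ and its translates away from the vertex gives an element of $\cS(M)$, as with the ideal edges of~\cite{KV,Lyman}. The set $\cH$ in question corresponds bijectively to the poset $P$ of heavy admissible sets. A family of admissible sets forms a splitting exactly when it is a chain.

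The poset $K_M$ is finite and has least element $\varnothing$. The map $\Gamma\mapsto\Gamma\cap\cH$ deformation retracts $Z_\cH$ onto the barycentric subdivision of $P$. By the universal coefficient theorem, it therefore suffices to show that $P$ is $(r-3)$-connected in (a) and $(r-2)$-connected in (b). If no admissible set is light, then $P$ is an $(r-2)$-sphere in (a) and a join of $r$ nonempty sets in (b). So assume that some admissible set is light.

Give a nonempty proper subset of $D$ the weight of the union of its shadows. Put $f(S)=\|\{y\}\cup S\|$ for every $S\subset\tilde R$, and put $t=\|\tau\|$. For admissible $S$, the number $f(S)$ is the weight of the corresponding splitting. We have $f(\varnothing)\ge t$, and in (a) also $f(\tilde R)=\|x\|\ge t$.

\emph{Some light admissible set $S_0$ minimizes $f$ over all subsets of $\tilde R$.} If $\min f\ge t$, any light admissible set will do. Otherwise let $S_0$ be an inclusion-minimal minimizer. It is nonempty, and it is proper in (a). In (b), put $X=\{y\}\cup S_0$ and let $1\ne a\in A$. Lemma~\ref{weight}, applied to $X$ and the complement of $aX$, gives
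\[
\|X-aX\|+\|X-a^{-1}X\|=\|X-aX\|+\|aX-X\|\le2\|X\|.
\]
Both sets on the left contain $y$ and lie in $X$. By minimality $X-aX=X$. Hence $S_0$ is admissible, and it is light because $f(S_0)<t$.

Next we claim that
\begin{equation}\label{meet}
\text{if $S$ is admissible and light, then so is $S\cap S_0$.}\tag{$\star$}
\end{equation}
This is clear if $S$ and $S_0$ are nested. If they are not, Lemma~\ref{weight} gives
\[
f(S\cap S_0)<f(S)+f(S_0)-f(S\cup S_0)\le f(S)\le t,
\]
so $S\cap S_0$ is nonempty and light.

For $U\subsetneq S_0$ that is empty or heavy, let
\[
P_U=\{S\in P:S\supset U,\ S\not\subset S_0\}.
\]
By \eqref{meet}, every admissible set meeting $S_0$ exactly in $U$ is heavy. Hence $S\mapsto U\cup(S-S_0)$ deformation retracts $P_U$ onto the poset of admissible sets $U\cup V$ with $V$ nonempty and disjoint from $S_0$. In (a) this poset has a greatest element, so $P_U$ is contractible. In (b), the set $S_0$ exhausts no orbit, because $|A|\ge2$. The poset is then a join of $r-|U|$ nonempty sets, so $P_U$ is $(r-|U|-2)$-connected.

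We obtain $P$ from $P_\varnothing$ by adding the heavy sets $U\subsetneq S_0$ in order of increasing size. Adding $U$ cones off the join $P_{<U}*P_U$, where $P_{<U}$ is the poset of heavy, nonempty, proper subsets of $U$. In (a) this join is contractible, so $P$ is contractible. This proves (a).

In (b), $P_{<U}$ is the poset of part (a) for the $y$-side of $U$, with the new heavy leg in the role of $x$. It is therefore $(|U|-3)$-connected, and the join is $(r-3)$-connected. Since $P_\varnothing$ is $(r-2)$-connected, so is $P$.
\end{proof}

\paragraph{The induction.}

\begin{proof}[Proof of Proposition~\ref{main}]
We induct on $c(M)$, for all $\tau$ and $\Theta$ at once. Along the way we also show that $\cH'(M;x,y)$ has depth at least $m(M)$ when $g\ge1$, where small means of genus zero. Recall that $m(M_1)+m(M_2)=m(M)-1$ for the sides of a separating edge.

\emph{Case one: $g\ge1$.} The links in Lemma~\ref{light}(a) have depth at least $m(M)$ by induction. The pair $(K_M,K_M)$ has every depth, so Lemma~\ref{steps}(2) shows that $\cH(M)$ has depth at least $m(M)$. This settles $|\Theta|\le1$.

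In Lemma~\ref{twostage}(1) the side $M_x$ has positive genus, and in Lemma~\ref{twostage}(2) the side $M_y$ does. So by induction all links in that lemma have depth at least $m(M)-1$. By Lemma~\ref{steps}(1), both $\cH'(M;x,y)$ and $\cH(M,\{x,y\})$ have depth at least $m(M)$. Larger $\Theta$ are handled in the same way, one terminal at a time, by Lemma~\ref{terminal}.

\emph{Case two: $g=0$ and $\Theta$ consists of two cone points.} Both factors of a link in Lemma~\ref{light}(b) have a cone point among their terminals. The links therefore have depth at least $m(M)+1$, and Lemma~\ref{steps}(2) applies.

Before continuing, we record two consequences of the inductive hypothesis and Lemmas~\ref{steps} and~\ref{terminal}. They hold for $g=0$ and $|\Theta|\ge2$.
\begin{enumerate}
\item[(i)] If the proposition holds for $(M,\Theta)$ and $\Theta$ contains a cone point, then it holds for $(M,\Theta\cup\{\theta\})$. Indeed, the links have depth at least $m(M)$.
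\item[(ii)] If $z\notin\Theta$ is a cone point and the proposition holds for $(M,\Theta\cup\{z\})$, then it holds for $(M,\Theta)$. Indeed, the links have depth at least $m(M)$, and at least $m(M)+1$ if $\Theta$ contains a cone point.
\end{enumerate}

\emph{Case three: $g=0$ and $\Theta=\{x,y\}$ with $y$ a leg.} We treat first the case that $x$ is a cone point, and then the case that $x$ is a leg. If $M$ has no cone point outside $\Theta$, apply Lemma~\ref{base}; when $x$ is a cone point, use part (b) with all $m(M)+1$ legs other than $y$. Otherwise let $z\notin\Theta$ be a cone point. The proposition is already known for $\{x,z\}$. By (i) it holds for $\{x,y,z\}$, and by (ii) it holds for $\{x,y\}$.

\emph{Case four: $g=0$ and $|\Theta|\ge3$.} If $\Theta$ contains a cone point, start from a pair containing it and apply (i) repeatedly. If not, start from any pair and use Lemmas~\ref{terminal} and~\ref{steps}(1); the links have depth at least $m(M)-1$.
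\end{proof}

\section{Cohomology with group ring coefficients}

We now prove Theorem~\ref{cohomology}. Write $C(M,\cH)$ for the finitely supported cochains of $(K_M,Z_\cH)$, and $C(M)$ when $\cH$ is empty. Thus $C(M_0)$ computes $H^*(G;\Z G)$.

\begin{lem}\label{genuszero}
If $g=0$ and $b\ge2$, then $C(M)$ has depth at least $m(M)+1$.
\end{lem}

\begin{proof}
List the set $\mathcal C$ of Lemma~\ref{light}(b) as $\beta_1\prec\beta_2\prec\cdots$. The complexes $C(M,\{\beta_i:i>j\})$ increase from $0$ to $C(M)$. The successive quotients are the cochain complexes of the links in that lemma, which have depth at least $m(M)+1$ by Proposition~\ref{main}. Apply Lemma~\ref{algebra}(3).
\end{proof}

Since $\dim K\le m+1$, this proves the vanishing and freeness claims of Theorem~\ref{cohomology} when $k=0$. For $k\ge1$ we must control two degrees. We do so by comparing $K$ with a poset of dimension $m$.

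\paragraph{Core splittings.}
Assume $k\ge1$. Call $\beta\in\cS=\cS(M_0)$ a \emph{core} edge unless it is separating and one of its sides has genus zero. Until the end of Proposition~\ref{twodegrees}, we consider only pieces $(\sigma,v)$ with $\sigma$ consisting of core edges, and only sets $\cH$ of core edges.

An element of $\cS(M)$ that is nonseparating in $M$ is core. So is an element that separates two legs: otherwise one of those legs would lie in a side of genus zero, and such a side contains no core edge.

Let $Y_M$ be the poset of splittings of $M$ that consist of core edges and whose graph has first Betti number $g$. They need not be complete. Collapsing the edges that are not core defines a poset map $\pi\colon K_M\to Y_M$.

Let $C^\circ(M,\cH)$ be the group of finitely supported cochains on $Y_M$ which are supported on chains $\Delta_0<\dots<\Delta_j$ with $\Delta_j$ complete and $\Delta_0\cap\cH=\varnothing$. Every coface of such a chain is again such a chain, and there are finitely many cofaces. Hence $C^\circ(M,\cH)$ is a cochain complex. A complete splitting has finitely many refinements, so pulling back gives a cochain map
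\[
\pi^*\colon C^\circ(M,\cH)\to C(M,\cH).
\]
Let $Q(M,\cH)$ be its mapping cone, graded so that there is an exact sequence
\[
\cdots\to H^j(C^\circ)\to H^j(C)\to H^j(Q)\to H^{j+1}(C^\circ)\to\cdots.
\]
Say that $\cH$ is \emph{good} if $C(M,\cH)$ has depth at least $m(M)$ and $Q(M,\cH)$ has depth at least $m(M)+1$. In that case the exact sequence shows that $C^\circ(M,\cH)$ has depth at least $m(M)$.

\begin{lem}\label{goodbase}
Let $g=0$. If $b\le1$, then $Q(M,\cH)$ is acyclic for every $\cH$. If $b\ge2$, then the empty set is good.
\end{lem}

\begin{proof}
If $b\le1$, every splitting of $M$ is complete. Then $\pi$ is a deformation retraction of the finite pair $(K_M,Z_\cH)$ onto $(Y_M,Y_M\cap Z_\cH)$, so $\pi^*$ is a quasi-isomorphism.

If $b\ge2$, the empty splitting is the least element of $Y_M$ and is not complete. Coning to it contracts $C^\circ(M,\varnothing)$. So $Q(M,\varnothing)$ has the same cohomology as $C(M)$, and Lemma~\ref{genuszero} applies.
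\end{proof}

\begin{lem}\label{goodsteps}
Let $\cH'$ be obtained from $\cH$ by a step.
\begin{enumerate}
\item If the new edges are nonseparating, their links are good, and $\cH'$ is good, then $\cH$ is good.
\item If the new edges are separating, both factors of each link are good, and $\cH$ is good, then $\cH'$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Sorting chains by the new edge, if any, in their least element gives an exact sequence
\[
0\to C(M,\cH')\to C(M,\cH)\to\bigoplus_\beta C_\beta\to0.
\]
There is a compatible sequence for $C^\circ$, and hence one for $Q$. In (1), the terms $C_\beta$, $C^\circ_\beta$ and $Q_\beta$ are the complexes of the link in $M_\beta$, and Lemma~\ref{algebra}(2) applies directly.

In (2), the elements of $Y_M$ containing $\beta$ form the poset $Y_{M_1}\times Y_{M_2}$, and $\pi$ respects the product decompositions. Each of $C_\beta$ and $C^\circ_\beta$ is the compactly supported cochain complex of an open, locally finite union of open simplices. This open set is the product of the corresponding open sets for $M_1$ and $M_2$. By the K\"unneth theorem, the cross product identifies $\pi^*$, up to quasi-isomorphism, with the composite
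\[
C_1^\circ\otimes C_2^\circ\to C_1\otimes C_2^\circ\to C_1\otimes C_2 .
\]
Thus $C_\beta$ has depth at least $m(M)-1$. The cones of the two arrows are $Q_1\otimes C_2^\circ$ and $C_1\otimes Q_2$, both of depth at least $m(M_1)+m(M_2)+1=m(M)$. By the long exact sequence for the cone of a composite, $Q_\beta$ has depth at least $m(M)$. Now apply Lemma~\ref{algebra}(2).
\end{proof}

\begin{prop}\label{twodegrees}
If $g\ge1$, then $\cH(M)$ is good. If $x,y\succeq\tau$ are distinct legs, then $\cH(M,\{x,y\})$ is good.
\end{prop}

\begin{proof}
Here small means plain. We induct on $c(M)$, and show in addition that $\cH'(M;x,y)$ is good when $M$ is not plain.

Suppose $g\ge1$. For the set $\mathcal C$ of all nonseparating edges, both $C$ and $C^\circ$ are zero, so $\mathcal C$ is good. The links in Lemma~\ref{light}(a) are good by induction. Hence $\cH(M)$ is good by Lemma~\ref{goodsteps}(1).

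If $M$ is plain, $\cH(M,\{x,y\})$ is good by Lemmas~\ref{base}(a) and~\ref{goodbase}. Suppose $M$ is not plain. If $(g,b)=(0,1)$, then $\cH'(M;x,y)$ is the set in Lemma~\ref{base}(b), with $R$ the $m(M)$ legs other than $x$ and $y$. It is good by that lemma and Lemma~\ref{goodbase}.

Otherwise $g\ge1$ or $b\ge2$. Then $\cH(M)$ is good, by the second paragraph or by Lemma~\ref{goodbase}. The same holds for each $\cH(M_x)$ in Lemma~\ref{twostage}(1), since $M_x$ has the same $g$ and $b$ as $M$. The other factor is good by induction, so $\cH'(M;x,y)$ is good by Lemma~\ref{goodsteps}(2).

Finally, both factors of each link in Lemma~\ref{twostage}(2) are good by induction. Hence $\cH(M,\{x,y\})$ is good.
\end{proof}

\begin{thm}\label{free}
If $k\ge1$, then $H^j_c(K)$ is free abelian for all $j$. It vanishes unless $j=m$, or $j=m+1$ and $n\ge2$.
\end{thm}

\begin{proof}
List the nonseparating elements of $\cS$ as $\beta_1\prec\beta_2\prec\cdots$. The sets $\{\beta_i:i>j\}$ give increasing filtrations of $C=C(M_0)$ and of $Q=Q(M_0,\varnothing)$, starting from zero. The successive quotients belong to the links in Lemma~\ref{light}(a), which are good by Proposition~\ref{twodegrees}. By Lemma~\ref{algebra}(3), $C$ has depth at least $m$ and $Q$ has depth at least $m+1$.

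We claim that $Y=Y_{M_0}$ has dimension at most $m$. A graph in $Y$ has first Betti number $k$, so its vertices have genus zero. It has no vertex of valence one, because its edges are core. It has at most $n$ vertices of valence two, since each carries a cone point, and at most $2k-2$ vertices of higher valence. So it has at most $m+1$ vertices. A proper collapse within $Y$ lowers the number of vertices, and the claim follows.

Hence $C^\circ(M_0,\varnothing)$ vanishes above degree $m$, and $H^{m+1}(C)\cong H^{m+1}(Q)$ is free abelian. There is no cohomology above degree $m+1$, because $\dim K\le m+1$. If $n\le1$, every element of $Y$ is complete. Then $\pi$ is a proper deformation retraction of $K$ onto $Y$, so $H^{m+1}_c(K)=0$.
\end{proof}

\paragraph{Nonvanishing.}
It remains to produce cohomology classes. We detect them with flats.

\begin{lem}\label{rank}
Let $z$ be a locally finite $j$-cycle in $K$ whose support is invariant and cocompact under an abelian subgroup $B\le G$. If $\varphi(z)\ne0$ for some finitely supported cocycle $\varphi$, then $H^j_c(K)$ has infinite rank.
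\end{lem}

\begin{proof}
The subgroup $B$ has infinite index, as $G$ is not virtually abelian. The $h\in G$ for which $hz$ meets a given compact set form finitely many cosets of $B$. So we may choose $h_1,h_2,\dots$ such that $h_iz$ misses the support of $h_l\varphi$ whenever $l<i$. The matrix with entries $(h_l\varphi)(h_iz)$ is triangular with nonzero diagonal, so the classes of the $h_l\varphi$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cohomology}]
By Lemma~\ref{genuszero} and Theorem~\ref{free}, we need only show that the two groups in the statement have infinite rank. Let $s_1,\dots,s_k$ be a basis of $F_k$.

Suppose $n\ge2$, and let $u\in A_1*A_2$ have infinite order. Consider the automorphisms that fix $A_1*A_2$ pointwise, conjugate each other $A_i$ by a power of $u$, and multiply each $s_l$ on the left and right by powers of $u$. They form a free abelian group $B$ of rank $n-2+2k=m+1$. It injects into $G$, because $A_1*A_2$ has trivial centralizer. The quotient $K/B$ is a classifying space for $B$, so it carries a nonzero $(m+1)$-cycle. Let $z$ be its lift to $K$, and let $\varphi$ be the cochain dual to one simplex of $z$. This is a cocycle because $\dim K\le m+1$, and Lemma~\ref{rank} applies.

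Now suppose $k\ge1$. Take the free splitting with a central vertex carrying $\langle s_k\rangle$, an edge from it to each $A_i$, and a loop for each $s_l$ with $l<k$. The central vertex has $n+2k-2=m+1$ half-edges. At the lift fixed by $s_k$, we represent them by the edges leading to the fixed point of $A_i$ and to the translates of this lift by $s_l^{\pm1}$. Given $x\in\R^{m+1}$, blow up this vertex to a line $\ell=\R$ on which $s_k$ translates by $1$, and attach the chosen edges at the coordinates of $x$. Extending equivariantly gives a complete splitting $T_x$.

This splitting depends only on the face containing $x$ of the arrangement
\[
\{x_i-x_j\in\Z\}\quad\text{in}\quad\R^{m+1}/\R(1,\dots,1)\cong\R^m.
\]
Passing to a smaller face collapses edges of $\ell$. We obtain a simplicial map to $K$ from the barycentric subdivision $\Sigma$ of the arrangement. Integer translations of $x$ are realized by automorphisms that fix $s_k$ and conjugate the $A_i$, or multiply the other $s_l$, by powers of $s_k$. So the image of $\Sigma$ is invariant and cocompact under an abelian subgroup of $G$.

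The map $\pi$ collapses exactly the edges leading to the $A_i$. In the tree $\pi(T_x)$, the line $\ell$ is the oriented axis of $s_k$. The coordinates of $x$ are the points of $\ell$ nearest to the fixed points of the $A_i$ and to the lines $s_l^{\pm1}\ell$. So $\pi(T_x)$ determines the face containing $x$, and $\Sigma\to K\to Y$ is injective. In particular the fundamental cycle of $\Sigma$ gives a locally finite $m$-cycle $z$ in $K$.

Let $\psi$ be the cochain on $Y$ dual to the image of one $m$-simplex of $\Sigma$. The greatest vertex of that simplex comes from a chamber, where the coordinates of $x$ are distinct modulo $1$. There $\pi(T_x)$ is complete, so $\psi\in C^\circ(M_0,\varnothing)$. Since $\dim Y\le m$, the cochain $\psi$ is a cocycle. Therefore $\varphi=\pi^*\psi$ is a finitely supported cocycle on $K$ with $\varphi(z)=\pm1$, and Lemma~\ref{rank} applies.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{duality} and~\ref{connectivity}]
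For infinite $G$, Theorem~\ref{cohomology} shows that $H^*(G;\Z G)$ is torsion free, and that it lies in a single degree exactly when $n\le1$ or $k=0$. The Bieri--Eckmann criterion gives Theorem~\ref{duality}.

The connectivity claimed in Theorem~\ref{connectivity} is Theorem~\ref{exhaustion}. One further degree of connectivity would force $H^m(G;\Z G)=0$ when $k\ge1$, and $H^{m+1}(G;\Z G)=0$ when $k=0$. Either conclusion contradicts Theorem~\ref{cohomology}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
M.~Bestvina and M.~Feighn, \emph{The topology at infinity of $\out(F_n)$}, Invent. Math. \textbf{140} (2000), 651--692.

\bibitem{BieriEckmann}
R.~Bieri and B.~Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. \textbf{20} (1973), 103--124.

\bibitem{BMMM}
N.~Brady, J.~McCammond, J.~Meier, and A.~Miller, \emph{The pure symmetric automorphisms of a free group form a duality group}, J. Algebra \textbf{246} (2001), 881--896.

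\bibitem{BSV}
K.-U.~Bux, P.~Smillie, and K.~Vogtmann, \emph{On the bordification of Outer space}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 12--34.

\bibitem{CM}
M.~Culler and J.~W.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem{CV}
M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem{Das}
S.~Das, \emph{Thickness of $\out(A_1*\cdots*A_n)$}, arXiv:1811.00435.

\bibitem{Geoghegan}
R.~Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics, vol.~243, Springer, 2008.

\bibitem{Guirardel}
V.~Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 847--888.

\bibitem{GL}
V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007), 695--714.

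\bibitem{GLJSJ}
V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque \textbf{395} (2017).

\bibitem{KV}
S.~Krsti\'c and K.~Vogtmann, \emph{Equivariant outer space and automorphisms of free-by-finite groups}, Comment. Math. Helv. \textbf{68} (1993), 216--262.

\bibitem{LymanThesis}
R.~A.~Lyman, \emph{Train tracks on graphs of groups and outer automorphisms of hyperbolic groups}, arXiv:2005.00164.

\bibitem{LymanCAT0}
R.~A.~Lyman, \emph{When is the Outer Space of a free product CAT(0)?}, arXiv:2209.04711.

\bibitem{Lyman}
R.~A.~Lyman, \emph{One-endedness of outer automorphism groups of free products of finite and cyclic groups}, arXiv:2305.04986.

\bibitem{Schulz}
B.~Schulz, \emph{Spherical subcomplexes of spherical buildings}, Geom. Topol. \textbf{17} (2013), 531--562.

\bibitem{ScottSwarup}
P.~Scott and G.~A.~Swarup, \emph{Splittings of groups and intersection numbers}, Geom. Topol. \textbf{4} (2000), 179--218.

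\bibitem{Vogtmann}
K.~Vogtmann, \emph{End invariants of the group of outer automorphisms of a free group}, Topology \textbf{34} (1995), 533--545.

\bibitem{WW}
R.~D.~Wade and T.~A.~Wasserman, \emph{Cohen--Macaulay complexes, duality groups, and the dualizing module of $\out(F_N)$}, arXiv:2405.05881.

\end{thebibliography}
\end{document}
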